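\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ill}{ill}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Complex convex bodies with illumination number $3^{n-o(n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct complex convex bodies in $\CC^n$ whose classical and fractional illumination numbers exceed $0.64\cdot3^n/\sqrt n$. For the polydisc these numbers are of order $2^n$, and products of the recent counterexample to the complex illumination conjectures give the order $(2.12\ldots)^n$. Our body is the absolutely convex hull of all vectors of cube roots of unity, and we compute its fractional illumination number exactly in every dimension. We also lower the general upper bounds for complex convex bodies, classical and fractional, by a factor of order $\sqrt n$.
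\end{abstract}

\section{Introduction}

\subsection{The classical and fractional illumination problems}

Let $K\subseteq\RR^d$ be a convex body. A direction $v\in\RR^d$ \emph{illuminates} $x\in\partial K$ if $x+tv\in\Int(K)$ for some $t>0$. We write $A_K(x)$ for the set of all such directions. The \emph{illumination number} $\ill(K)$ is the least size of a set which meets $A_K(x)$ for every $x\in\partial K$. The conjecture of Levi, Hadwiger and Boltyanski states that $\ill(K)\le2^d$. We refer to \cite{RSS} for its history.

The \emph{fractional illumination number}, due to Nasz\'odi \cite{Nas}, is
\[
\ill^*(K)=\inf\bigl\{\mu(\RR^d):\ \mu(A_K(x))\ge1\text{ for all }x\in\partial K\bigr\},
\]
where $\mu$ runs over non-negative Borel measures. Counting measures show that $\ill^*(K)\le\ill(K)$. For centrally symmetric $K$, Nasz\'odi proved that $\ill^*(K)\le2^d$, and the covering theorem of Rogers \cite{Rog} gives $\ill(K)=O(2^dd\log d)$. Gorodzha \cite{Gor} recently extended both bounds to all convex bodies.

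\subsection{The complex illumination problems}

A \emph{complex convex body} is the unit ball of a norm on the complex space $\CC^n$. Its illumination numbers are defined by viewing it in $\RR^{2n}$, so the results above give
\begin{equation}\label{eq:old}
\ill^*(K)\le4^n,\qquad \ill(K)=O(4^nn\log n).
\end{equation}
Rotem, Schejter and Slomka \cite{RSS} proved that the polydisc $D^n$ satisfies $\ill(D^n)=2^{n+1}-1$ and $\ill^*(D^n)=2^n$, and conjectured that no complex convex body exceeds these values. They confirmed this for complex zonoids \cite{RSS} and for complex $1$-symmetric bodies \cite{RSS2}.

Schejter \cite{Sch} then disproved both conjectures. He found a body $K\subseteq\CC^2$, the convex hull of three discs, with $\ill^*(K)=9/2$, and deduced that $\ill(K\times D^{n-2})\ge9\cdot2^{n-2}-4$. Since $\ill^*$ is multiplicative under products \cite[Proposition 3]{Sch}, the powers of $K$ have fractional illumination number $(3/\sqrt2)^n=(2.12\ldots)^n$ in even dimensions $n$. As far as we know, this is the fastest growth obtained so far, and the orders of magnitude in \eqref{eq:old} have not been improved.

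\subsection{Main results}

\subsubsection{A body which is hard to illuminate}

Let $\omega=e^{2\pi i/3}$ and $\Omega=\{1,\omega,\omega^2\}$.

\begin{definition}
For $n\ge2$ let $T_n=\conv\{e^{i\theta}y:\ \theta\in\RR,\ y\in\Omega^n\}\subseteq\CC^n$.
\end{definition}

Since $(\conv\Omega)^n\subseteq T_n\subseteq D^n$, this is a complex convex body. In Section \ref{sec:body} we prove:

\begin{theorem}\label{thm:frac}
Let $n\ge2$ and $\gamma_n=\arctan\sqrt{\frac1{\sqrt3}\tan\frac{\pi}{3n}}$. Then
\[
\ill^*(T_n)=\frac{\pi\,3^{n-1}}{2n\gamma_n}
=\Bigl(\frac{\sqrt\pi}{2\cdot3^{1/4}}+o(1)\Bigr)\frac{3^n}{\sqrt n}.
\]
\end{theorem}

\begin{theorem}\label{thm:classic}
For every $n\ge2$ we have
\[
\frac{\pi}{\sqrt{24}}\cdot\frac{3^n}{\sqrt n}\le\ill^*(T_n)\le\ill(T_n)\le3^n
\qquad\text{and}\qquad
\ill(T_n\times D)\ge3\ill^*(T_n).
\]
\end{theorem}

The body $T_2$ is the one found by Schejter. For $n\ge3$ the values are new, and they improve on the earlier ones already in low dimensions (entries are rounded):
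\[
\begin{array}{l|ccccc}
n&2&3&4&5&6\\\hline
\ill^*(D^n)&4&8&16&32&64\\
\ill^*\text{ of the best product of copies of $T_2$ and $D$}&4.5&9&20.25&40.5&91.13\\
\ill^*(T_n)&4.5&10.96&28.29&75.52&205.98
\end{array}
\]
In dimensions $4$, $5$ and $6$, Theorem \ref{thm:classic} gives bodies which need at least $33$, $85$ and $227$ directions, compared with $32$, $68$ and $140$ in \cite[Theorem 1]{Sch}.

The extreme points of $T_n$ lie on $3^{n-1}$ circles. Following the scheme of \cite{Sch}, we bound the total length that one direction can illuminate on these circles, and then average. The main new point is that a direction reaches at most $n$ of the circles, whereas in the power $T_2^{n/2}$ it can reach exponentially many components of the set of extreme points.

\subsubsection{General upper bounds}

In Section \ref{sec:upper} we use the complex symmetry to improve both bounds in \eqref{eq:old}.

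\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that every complex convex body $K\subseteq\CC^n$, $n\ge2$, satisfies
\[
\ill^*(K)\le C\,\frac{4^n}{\sqrt n}\qquad\text{and}\qquad\ill(K)\le C\,4^n\sqrt n\,\log n.
\]
\end{theorem}

Thus the supremum $M_n$ of $\ill^*(K)$ over complex convex bodies in $\CC^n$ satisfies
\[
0.64\,\frac{3^n}{\sqrt n}\le M_n\le C\,\frac{4^n}{\sqrt n}.
\]
We have not determined the exact exponential growth rate of $M_n$. In Section \ref{sec:equi} we relate this remaining question to equilateral sets in complex normed spaces.

\section{Illumination of the body $T_n$}\label{sec:body}

\subsection{Criteria for illumination}

Throughout, $\|\cdot\|$ denotes the norm whose unit ball is the body under discussion. We start with two standard facts.

\begin{fact}\label{fact:crit}
Let $K\subseteq\CC^n$ be a complex convex body, $x\in\partial K$ and $v\in\CC^n$.
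\begin{enumerate}
\item[(a)] Let $f\ne0$ be a complex linear functional with $|f|\le|f(x)|$ on $K$. If $-v$ illuminates $x$, then $\re\bigl(f(v)/f(x)\bigr)>0$.
\item[(b)] If $v=tx+w$ with $t\in\CC$ and $\|w\|<\re t$, then $-v$ illuminates $x$.
\end{enumerate}
\end{fact}

\begin{proof}
In (a) we have $|f|<|f(x)|$ on $\Int(K)$, so $|1-\epsilon f(v)/f(x)|<1$ for some $\epsilon>0$. In (b), for small $\epsilon>0$,
\[
\|x-\epsilon v\|\le|1-\epsilon t|+\epsilon\|w\|=1-\epsilon(\re t-\|w\|)+O(\epsilon^2)<1.\qedhere
\]
\end{proof}

\begin{fact}\label{fact:avg}
Let $K$ be a convex body.
\begin{enumerate}
\item[(a)] If $\sigma$ is a probability measure on $\partial K$ and every direction illuminates a set of $\sigma$-measure at most $p$, then $\ill^*(K)\ge1/p$.
\item[(b)] In the definitions of $\ill(K)$ and $\ill^*(K)$ it suffices to consider extreme points $x$.
\end{enumerate}
\end{fact}

\begin{proof}
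For (a), integrate $\mu(A_K(x))\ge1$ with respect to $\sigma$ and apply Fubini's theorem to the open set $\{(x,v):v\in A_K(x)\}$. For (b), compare \cite[Lemma 2.1]{RSS}. Every $x\in\partial K$ can be written as $\lambda e+(1-\lambda)x'$ with $e$ extreme, $x'\in K$ and $0<\lambda\le1$. If $e+tv\in\Int(K)$ then $x+\lambda tv\in\Int(K)$, so $A_K(e)\subseteq A_K(x)$.
\end{proof}

All the points $e^{i\theta}y$ with $y\in\Omega^n$ lie on $\partial T_n$, because $T_n\subseteq D^n$, and every extreme point of $T_n$ is of this form. For $v\in\CC^n$ and $y\in\Omega^n$ define
\[
I(v,y)=\{\theta\in\RR/2\pi\ZZ:\ -v\text{ illuminates }e^{i\theta}y\},
\qquad W(v)=\sum_{y\in\Omega^n}|I(v,y)|,
\]
where $|I|$ denotes the length of $I$. We will show that $\max_vW(v)=12n\gamma_n$.

We write $\one=(1,\dots,1)$ and multiply vectors coordinatewise. The body $T_n$ is invariant under multiplication by $e^{i\theta}$, under multiplication by $y\in\Omega^n$, and under permutations of the coordinates. Hence $I(v,y)=I(\bar yv,\one)$. Moreover, $I(v,\one)$ is only translated when $v$ is multiplied by a non-zero complex number, and is unchanged when the coordinates of $v$ are permuted.

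\subsection{The lower bound}

Besides the coordinate functionals, $T_n$ has the following supporting functionals at $\one$.

\begin{lemma}\label{lem:func}
Let $j\ne k$, $t\in\RR$ and $0\le\alpha\le\pi/6$. The functional
\[
f_{t,\alpha}(z)=e^{t+i\alpha}z_j+e^{-t-i\alpha}z_k
\]
satisfies $|f_{t,\alpha}|\le|f_{t,\alpha}(\one)|$ on $T_n$.
\end{lemma}

\begin{proof}
It suffices to check this at $y\in\Omega^n$. If $y_j/y_k=\omega^l$, then
\[
|f_{t,\alpha}(y)|^2=e^{2t}+e^{-2t}+2\cos(2\alpha+2\pi l/3).
\]
As $0\le2\alpha\le\pi/3$, the maximum is attained at $l=0$.
\end{proof}

These functionals control the length illuminated on a single circle. For $0<s\le1$ and $0\le g\le2\pi/3$ put
\[
F_s(g)=2\arctan\frac{\tan(g/2)}{s}+2\arctan\frac{s}{\sqrt3}.
\]
The function $F_s$ is positive. It is also concave, since $F_s'(g)=s/\bigl(s^2+(1-s^2)\sin^2(g/2)\bigr)$ is non-increasing.

\begin{lemma}\label{lem:arc}
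Suppose that $I(v,\one)\ne\emptyset$. Then all coordinates of $v$ are non-zero, and the shortest closed arc containing their arguments has length $\ell<2\pi/3$. Moreover,
\[
|I(v,\one)|\le F_s(2\pi/3-\ell)\qquad\text{for all }0<s\le1.
\]
\end{lemma}

\begin{proof}
If $\theta\in I(v,\one)$, then Fact \ref{fact:crit}(a), applied to the coordinate functionals, gives $\re(e^{-i\theta}v_j)>0$ for all $j$. So the coordinates are non-zero and $\ell<\pi$. Choose $j\ne k$ such that $\arg v_k$ and $\arg v_j$ are the initial and final points of the shortest arc. After multiplying $v$ by a complex number we may assume that
\[
v_j=e^{\tau+i\ell/2},\qquad v_k=e^{-\tau-i\ell/2}
\]
for some $\tau\in\RR$. Then
\begin{equation}\label{eq:cosh}
f_{t-\tau,\alpha}(v)=2\cosh\bigl(t+i(\alpha+\ell/2)\bigr),\qquad
f_{t-\tau,\alpha}(\one)=2\cosh(t-\tau+i\alpha).
\end{equation}
If $\ell\ge2\pi/3$, then $\alpha=(\pi-\ell)/2$ is allowed in Lemma \ref{lem:func} and $f_{-\tau,\alpha}(v)=0$. By Fact \ref{fact:crit}(a) this would make $I(v,\one)$ empty. Hence $g=2\pi/3-\ell$ is positive.

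Now take $\alpha=\pi/6$, so that $\alpha+\ell/2=(\pi-g)/2$. For $|\beta|<\pi/2$, the number $\cosh(t+i\beta)$ has argument $\arctan(\tanh t\,\tan\beta)$. The ratio of the two numbers in \eqref{eq:cosh} therefore has argument
\[
A(t)=\arctan\bigl(\tanh t\,\cot(g/2)\bigr)-\varphi(t-\tau),
\qquad\text{where }\varphi(t)=\arctan\frac{\tanh t}{\sqrt3}.
\]
By Fact \ref{fact:crit}(a), every $\theta\in I(v,\one)$ satisfies $\cos(A(t)-\theta)>0$ for all $t\in\RR$. Since $A$ is continuous, $\theta$ has a real representative with $|A(t)-\theta|<\pi/2$ for all $t$. Fix $t>0$ and put $s=\tanh t$. The representative lies between $A(t)-\pi/2$ and $A(-t)+\pi/2$, so
\[
|I(v,\one)|\le\pi-A(t)+A(-t)=2\arctan\frac{\tan(g/2)}{s}+\int_{-t-\tau}^{t-\tau}\varphi'(u)\,du.
\]
The function $\varphi'(u)=\sqrt3/(3\cosh^2u+\sinh^2u)$ is even and decreasing in $|u|$. The integral is thus largest when $\tau=0$, where it equals $2\arctan(s/\sqrt3)$. This proves the bound for $0<s<1$, and the case $s=1$ follows by continuity.
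\end{proof}

Next we sum over the circles.

\begin{proposition}\label{prop:lower}
For every $v\in\CC^n$ we have $W(v)\le12n\gamma_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:arc} we may assume that all coordinates of $v$ are non-zero. Reduce their arguments modulo $2\pi/3$. This gives $k\le n$ distinct points on the circle $\RR/\frac{2\pi}3\ZZ$. They cut it into $k$ open gaps, whose lengths $g_1,\dots,g_k$ add up to $2\pi/3$. Replacing $v$ by $\bar yv$ with $y\in\Omega^n$ does not change these points.

Suppose that $I(v,y)=I(\bar yv,\one)$ is not empty. By Lemma \ref{lem:arc}, the shortest arc containing the arguments of the coordinates of $\bar yv$ has the form $[b,b+\ell]$ with $\ell<2\pi/3$. Reduction modulo $2\pi/3$ is injective on this arc. The image contains all $k$ points, and its endpoints are among them. The complement of the image is therefore one of the gaps, say the $r$-th, and $g_r=2\pi/3-\ell$. By Lemma \ref{lem:arc}, $|I(v,y)|\le F_s(g_r)$.

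Each gap arises in this way from at most three vectors $y$. Indeed, the gap determines $b$ modulo $2\pi/3$, which leaves three choices modulo $2\pi$. Once $b$ is chosen, $y_j$ is the unique element of $\Omega$ with $\arg(\bar y_jv_j)\in[b,b+2\pi/3)$.

Put $g_r=0$ for $k<r\le n$. As $F_s$ is positive and concave,
\[
W(v)\le3\sum_{r=1}^nF_s(g_r)\le3nF_s\Bigl(\frac{2\pi}{3n}\Bigr).
\]
Choose $s=\bigl(\sqrt3\tan\frac\pi{3n}\bigr)^{1/2}$, which is at most $1$ because $n\ge2$. Then $\frac1s\tan\frac\pi{3n}=\frac s{\sqrt3}=\tan\gamma_n$, and so $F_s(\frac{2\pi}{3n})=4\gamma_n$.
\end{proof}

\subsection{The upper bound}

The last proof suggests that the best direction has equal moduli and equal gaps.

\begin{proposition}\label{prop:attain}
Let $\beta=\frac\pi3-\frac\pi{3n}$, and let $v\in\CC^n$ have coordinates $v_j=e^{i\psi_j}$, where $\psi_j=-\beta+\frac{2\pi(j-1)}{3n}$. Then $W(v)\ge12n\gamma_n$.
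\end{proposition}

\begin{proof}
Note that $|\psi_j|\le\beta<\pi/3$ for all $j$. Define
\[
\lambda=\frac{\sin(\pi/3)}{\sin(\beta+\pi/3)},\qquad
\rho=\frac{\sin\beta}{\sin(\beta+\pi/3)}
=\frac{\sqrt3-\tan\frac\pi{3n}}{\sqrt3+\tan\frac\pi{3n}}=\cos2\gamma_n,
\]
and let $w=\lambda v-\one$. For every $j$ we have
\begin{align*}
\re w_j&\ge\lambda\cos\beta-1=-\rho/2,\\
\re(e^{\pm i\pi/3}w_j)&\le\lambda\cos(\pi/3-\beta)-1/2=\rho/2.
\end{align*}
These three inequalities say that $w_j$ lies in the triangle $\rho\conv\Omega$. Since $(\conv\Omega)^n\subseteq T_n$, we get $\|w\|\le\rho$. Now $\lambda v=e^{-i\theta}(e^{i\theta}\one)+w$, so by Fact \ref{fact:crit}(b) the direction $-v$ illuminates $e^{i\theta}\one$ whenever $\cos\theta>\rho$. Hence $|I(v,\one)|\ge4\gamma_n$.

The $3n$ numbers $\omega^lv_j$ are the vertices of a regular $3n$-gon. Each of the $3n$ sets of $n$ consecutive vertices contains exactly one of $v_j,\omega v_j,\omega^2v_j$ for every $j$. Consequently there are $3n$ different $y\in\Omega^n$ for which $\bar yv$ is obtained from $v$ by a rotation and a permutation of the coordinates. For each of them, $|I(v,y)|=|I(v,\one)|\ge4\gamma_n$.
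\end{proof}

We can now deduce the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:frac}]
Let $\sigma$ be the law of $\xi=e^{i\theta}y$, where $\theta\in\RR/2\pi\ZZ$ and $y\in\Omega^n$ are independent and uniform. A direction $-v$ illuminates $\xi$ with probability $W(v)/(2\pi3^n)$. By Proposition \ref{prop:lower} this is at most
\[
p=\frac{2n\gamma_n}{\pi3^{n-1}},
\]
so $\ill^*(T_n)\ge1/p$ by Fact \ref{fact:avg}(a).

Conversely, let $v$ be as in Proposition \ref{prop:attain} and let $x$ be an extreme point of $T_n$. The random direction $-\bar\xi v$ illuminates $x$ exactly when $-v$ illuminates $\xi x$. Since $\xi x$ also has law $\sigma$, this happens with probability at least $p$. By Fact \ref{fact:avg}(b), the law of $-\bar\xi v$ multiplied by $1/p$ illuminates $T_n$. Thus $\ill^*(T_n)=1/p$. The asymptotic formula follows from $\gamma_n^2\sim\pi/(3\sqrt3\,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classic}]
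By convexity, $\tan\frac\pi{3n}\le\frac2n\tan\frac\pi6$. Hence $\gamma_n\le\sqrt{2/(3n)}$, and the first inequality follows from Theorem \ref{thm:frac}. Every extreme point of $T_n$ can be written as $e^{i\theta}y$ with $y\in\Omega^n$ and $|\theta|\le\pi/3$. By Fact \ref{fact:crit}(b) it is illuminated by $-y$, so $\ill(T_n)\le3^n$.

The last inequality is a case of \cite[Proposition 3]{Sch}, which goes back to \cite{AR}. Here is the argument. Suppose that $N$ directions illuminate $T_n\times D$, and let $x\in\partial T_n$. One direction illuminates at most an open half of the circle $\{x\}\times\partial D$, so at least three of the directions illuminate points of this circle. Their $\CC^n$-components all illuminate $x$. Giving mass $1/3$ to each of the $N$ components shows that $\ill^*(T_n)\le N/3$.
\end{proof}

\section{Illumination of general complex convex bodies}\label{sec:upper}

Let $K\subseteq\CC^n$ be a complex convex body, $n\ge2$. For $x\in\partial K$ define
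\[
S_x=\{v\in K:\ v=tx+w\text{ for some }t\in\CC\text{ and }w\in K\text{ with }\|w\|<\re t\}.
\]
By Fact \ref{fact:crit}(b), every direction in $-S_x$ illuminates $x$. The set $S_x$ contains the interior of $(x+K)/2$, which is the observation behind Nasz\'odi's bound $4^n$. We gain a factor of order $\sqrt n$ by letting the coefficient of $x$ be complex.

\begin{proposition}\label{prop:vol}
There is an absolute constant $c>0$ such that $\vol(S_x)\ge c\sqrt n\,4^{-n}\vol(K)$ for every $x\in\partial K$.
\end{proposition}

\begin{proof}
After a complex linear change of coordinates, $x=(1,0)\in\CC\times\CC^{n-1}$. Put $m=2n-2$. For $z\in\CC^{n-1}$ let $K_z=\{a\in\CC:(a,z)\in K\}$, and for $\lambda\in\CC$ let
\[
L_\lambda=\{z\in\CC^{n-1}:\ \lambda\in K_z-K_z\}.
\]
This is the projection of $K\cap(K+\lambda x)$ to $\CC^{n-1}$. Since $K$ is complex, $L_{e^{i\theta}\lambda}=e^{i\theta}L_\lambda$. For real $\lambda\ge0$ the sets $L_\lambda$ decrease with $\lambda$, and they are empty for $\lambda>2$. By Fubini's theorem,
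\begin{equation}\label{eq:fubini}
\vol(K)\le\int_{\CC^{n-1}}\vol_2(K_z-K_z)\,dz=2\pi\int_0^2\lambda\vol_m(L_\lambda)\,d\lambda.
\end{equation}

Fix $0\le\lambda\le1/2$. Put $h=1/(m+1)$ and $\rho=(1-h)/(2-\lambda)\le2/3$, and consider
\[
\Gamma=\{\tau\in\CC:\ |\tau|\le1-\rho,\ \re\tau>\rho(1-\lambda)\}.
\]
This is a cap of height $h$ in a disc of radius $r=1-\rho\ge1/3$, and $h\le r$. Comparing it with the inscribed triangle gives $\vol_2(\Gamma)\ge h\sqrt{h(2r-h)}\ge h^{3/2}/\sqrt3$.

Let $u\in K\cap(K+\lambda x)$ and $\tau\in\Gamma$. The vector
\[
\tau x+\rho u=(\tau+\rho\lambda)x+\rho(u-\lambda x)
\]
lies in $K$ by the expression on the left. By the expression on the right it lies in $S_x$, since $\|\rho(u-\lambda x)\|\le\rho<\re(\tau+\rho\lambda)$. So the fiber of $S_x$ over each point of $\rho L_\lambda$ contains a translate of $\Gamma$, and $\vol(S_x)\ge\rho^m\vol_m(L_\lambda)\vol_2(\Gamma)$. As $(1-h)^m\ge1/e$, we obtain
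\[
\vol_m(L_\lambda)\le e\sqrt3\,(m+1)^{3/2}(2-\lambda)^m\vol(S_x)\qquad(0\le\lambda\le1/2).
\]
For $\lambda>1/2$ we use $L_\lambda\subseteq L_{1/2}$. Substituting in \eqref{eq:fubini} gives
\[
\frac{\vol(K)}{\vol(S_x)}\le2\pi e\sqrt3\,(m+1)^{3/2}
\left(\frac{2^{m+2}}{(m+1)(m+2)}+2\Bigl(\frac32\Bigr)^m\right)
=O\Bigl(\frac{4^n}{\sqrt n}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $p=c\sqrt n\,4^{-n}$. By Proposition \ref{prop:vol}, the uniform measure on $K=-K$ of total mass $1/p$ illuminates $K$. This is the fractional bound.

For the classical bound we use the usual random covering argument. Let $\eta=1/(3n)$ and let $\mathcal N$ be a maximal $\eta$-separated subset of $\partial K$. Comparing volumes gives $|\mathcal N|\le(1+6n)^{2n}$.

Let $x\in\mathcal N$, and let $v=tx+w\in S_x$ be as in the definition, so that $|t|\le2$. If $y\in\partial K$ and $\|x-y\|\le\eta$, then
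\[
v+3\eta x=(t+3\eta)y+w',\qquad w'=w+(t+3\eta)(x-y).
\]
Here $\|w'\|\le\|w\|+3\eta<\re(t+3\eta)$, so $-(v+3\eta x)$ illuminates $y$. It follows that $-V$ illuminates $K$ whenever $V$ meets $S_x+3\eta x$ for every $x\in\mathcal N$.

Each set $S_x+3\eta x$ lies in $(1+1/n)K$ and occupies at least a fraction $p/e^2$ of its volume. Hence $N$ independent uniform points of $(1+1/n)K$ miss one of these sets with probability at most $(1+6n)^{2n}\exp(-Np/e^2)$. This is less than $1$ once $N>2e^2p^{-1}n\log(1+6n)$, which proves the claim.
\end{proof}

\section{A related problem on equilateral sets}\label{sec:equi}

Let $\kappa=\limsup_nM_n^{1/n}$. We have shown that $3\le\kappa\le4$, and it is natural to ask whether $\kappa=3$.

A subset of a normed space is \emph{equilateral} if all distances between its distinct points are equal. By a theorem of Petty \cite{Pet}, such a set in an $m$-dimensional complex normed space has at most $4^m$ points. On the other hand, $\Omega^m$ is equilateral in the complex space $\ell_\infty^m$. The next proposition shows that if $\kappa=3$, then no complex norm on $\CC^m$ admits a larger equilateral set than this one.

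\begin{proposition}
If an $m$-dimensional complex normed space contains an equilateral set of $q\ge2$ points, then $q\le\kappa^m$.
\end{proposition}

\begin{proof}
Let $E$ be such a set, with distances equal to $1$. For $k\ge2$ consider the quotient of $(\CC^m)^k$ by the constant sequences. It has dimension $m(k-1)$. Let $K$ be the unit ball of the norm $\max_{j,l}\|z_j-z_l\|$ on it. Each of the $q^k-q$ non-constant sequences $x\in E^k$ represents a point of $\partial K$.

Order $E$, and for $a<b$ choose a complex functional $g_{ab}$ of norm one with $g_{ab}(a-b)=1$. Fix $v$ and suppose that $-v$ illuminates $x$. By Fact \ref{fact:crit}(a), $\re g_{ab}(v_j)>\re g_{ab}(v_l)$ whenever $x_j=a$ and $x_l=b$. So some set of the form $J_{ab}=\{j:\re g_{ab}(v_j)>\tau\}$, $\tau\in\RR$, contains every $j$ with $x_j=a$ and no $j$ with $x_j=b$.

For fixed $v$ there are at most $k+1$ choices for each $J_{ab}$. Together these sets determine $x$: if two sequences take the values $a<b$ in the $j$-th place, then $j$ lies in $J_{ab}$ for the first and not for the second. By Fact \ref{fact:avg}(a), applied to a uniformly random non-constant sequence,
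\[
M_{m(k-1)}\ge\ill^*(K)\ge\frac{q^k-q}{(k+1)^{q(q-1)/2}}.
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\end{document}
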